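\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{upgreek}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\stA}{\mathfrak A}
\newcommand{\stB}{\mathfrak B}
\newcommand{\frF}{\mathfrak F}
\newcommand{\frG}{\mathfrak G}
\newcommand{\clC}{\mathcal C}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\MTh}{\mathrm{MTh}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Stop}{\mathrm{S4.2.1}}
\newcommand{\mvf}{\upvarphi}
\newcommand{\mpv}{\mathsf p}
\newcommand{\Di}{\Diamond}
\newcommand{\mo}{\vDash}
\newcommand{\vl}[1]{\|#1\|}

\title{On modal logics of submodels: a short completeness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

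\begin{document}

\maketitle

\begin{abstract}
Saveliev and Shapirovsky proved that, in any signature with a functional
symbol of arity at least two, the modal logic of the submodel relation is
$\Sfour$ if there are no constant symbols and $\Stop$ if there are some.
We give a short proof of this theorem, valid for every model-theoretic
language. We unravel a finite preorder into a tree and define a binary
operation on the tree whose subalgebras are precisely the cones. The point
of the preorder represented by a cone is the number of children of its root.

\medskip
\noindent
Keywords: \textit{modal logic, logic of submodels, model-theoretic logic,
subalgebra, unravelling}
\end{abstract}

\section*{Introduction}

A relation between models gives a reading of the modal operator, and one may
ask which modal formulas hold under this reading. Answers are known for
forcing extensions~\cite{HL}, for extensions of models of
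arithmetic~\cite{Ham}, and for various classes of first-order structures,
see, e.g., \cite{HW,Wol}. A general framework for such questions is due to
Saveliev and Shapirovsky~\cite{SS}. Their principal completeness theorem
concerns the reading of $\Di\varphi$ as ``$\varphi$ holds in some
submodel''. It states that if the signature has a functional symbol of
arity~$\ge2$, then the resulting logic is $\Sfour$ or $\Stop$, according as
constant symbols are absent or present, whichever model-theoretic language
supplies the sentences.

The substance of this theorem is the construction of a model whose submodels
imitate a given finite frame in a first-order definable way. In
\cite[Section~3]{SS} the frame is a regular tree of $n$-element clusters,
and the model is $n^{<n}\times\omega$ with an operation defined by four
cases. The operation computes meets and successors, and it encodes nodes of
the tree by lengths of shifts and positions in clusters by residues
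modulo~$n$. Seven lemmas describe the submodels and decode this information,
and the result is transferred to the modal theory through frames of complete
theories. Later work on submodels treats expressibility of the
modality~\cite{Sav,PS} and Medvedev's logic~\cite{SS22}; we know of no other
proof of the theorem.

\smallskip

Our proof separates the frame from the algebra. All information about the
frame, clusters included, is placed in the shape of a tree: a node
representing the point $w$ has exactly $w$ children. The operation is then
defined by one rule for all trees. Its two cases are ``go to the parent''
and ``go to the next node of the cone''. One lemma shows that the
subalgebras are the cones and that the equation $x\cdot y=x$ defines the
edges. The sentence to be attached to $w$ just says that the root has $w$
children. Apart from the preservation of truth under p-morphisms, the only
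result we quote is the finite model property of $\Sfour$ and $\Stop$, which
is also used in~\cite{SS}.

Several ingredients are borrowed. From~\cite{SS} we keep the plan of making
the submodels correspond to cones, the soundness argument, and the use of
one extra element for the constants. A precursor of our lemma is the example
in \cite[Section~5]{SS} of the binary tree with the meet and two successor
operations; there all subalgebras are isomorphic, so no sentence separates
them. Attaching sentences to the points of a finite frame is the method of
Solovay~\cite{Sol}; in the present form it is the labeling method of
\cite{HL,HLL}, which includes the railyard labelings of~\cite{Ham}.
Unravelling a preorder into a finitely branching tree is standard,
cf.~\cite{Gol}. Obtaining prescribed subalgebras from a single binary
operation is an old theme of universal algebra, going back at least to
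Hanf~\cite{Hanf}, although we use no result of that kind.

Section~\ref{sec:prel} fixes the terminology, and Section~\ref{sec:trees}
contains the lemma on trees. In Section~\ref{sec:sub} we prove the theorem.
We also recover, for all finite rooted preorders, the exact description of
submodels up to equivalence that was obtained in~\cite{SS} for regular trees
of clusters.

\section{Preliminaries}\label{sec:prel}

\paragraph{Modal theories}
Fix a signature $\Omega$, and let $\clC$ be the class of all its models.
Models are nonempty. We write $\stA\sqsupseteq\stB$ if $\stB$ is a submodel
of $\stA$, and $\Sub(\stA)$ for the set of submodels of~$\stA$. Let $L$ be
any model-theoretic language; all we assume is that $L$ contains the
first-order language $L_{\omega,\omega}$ and does not distinguish isomorphic
models. Close the sentences of $L$ under Boolean connectives and $\Di$, with
\[
\stA\mo\Di\varphi
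\quad\text{iff}\quad
\stB\mo\varphi\text{ for some }\stB\in\Sub(\stA),
\]
and call the resulting language $L_\Di$. A \emph{valuation} assigns a
sentence $\vl{\mpv}$ of $L_\Di$ to each propositional variable~$\mpv$.
Substituting these sentences in a propositional modal formula $\mvf$ gives a
sentence~$\vl{\mvf}$. The \emph{modal theory} $\MTh^L(\clC,\sqsupseteq)$
consists of those $\mvf$ for which $\vl{\mvf}$ holds in all models, whatever
the valuation.

This is the general definition from \cite[Section~4]{SS}. If $\Di$ is
expressible in~$L$, then every sentence of $L_\Di$ is equivalent to one
of~$L$, and we get the definition from \cite[Section~2]{SS}.

Given a model $\stA$ and a valuation, declare $\mpv$ true at the point $\stB$
of the Kripke frame $(\Sub(\stA),\sqsupseteq)$ iff $\stB\mo\vl{\mpv}$. In
this Kripke model, by induction on~$\mvf$,
\begin{equation}\label{eq:truth}
\mvf\text{ is true at }\stB
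\quad\text{iff}\quad
\stB\mo\vl{\mvf}.
\end{equation}

\paragraph{Modal logic}
Our reference for modal logic is~\cite{CZ}. The logic $\Sfour$ is valid in
all preorders, and $\Stop$ is its normal extension by the axiom
$\Box\Di\mpv\leftrightarrow\Di\Box\mpv$. For a Kripke frame $\frF=(W,R)$,
put $R(w)=\{v:wRv\}$. A preorder is \emph{rooted} if $R(r)=W$ for some~$r$.
By $\frF'$ we denote $\frF$ with one new point $\infty$, which is accessible
from all points and sees only itself.

A map $h$ from a frame $(U,S)$ to $(W,R)$ is a \emph{p-morphism} if
$h[S(u)]=R(h(u))$ for all $u\in U$. If the truth values of variables on $W$
are pulled back to $U$ along such an $h$, then every modal formula has the
same truth value at $u$ as at~$h(u)$.

We need the finite model property in the following standard form
(see~\cite{CZ}; it is quoted in \cite[Section~3]{SS} with the further
requirement that $\frF$ be a regular tree of clusters).

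\begin{proposition}\label{prop:fmp}
Every modal formula outside $\Sfour$ is refuted in some finite rooted
preorder~$\frF$. Every modal formula outside $\Stop$ is refuted in $\frF'$
for some finite rooted preorder~$\frF$.
\end{proposition}

\section{An operation on trees}\label{sec:trees}

Let $T$ be a rooted tree in which every node has a finite nonempty list of
children. The \emph{cone} $T_a$ consists of the node $a$ and all its
descendants; every cone is infinite. Order the nodes level by level, and
from left to right within each level. This order $<$ has type $\omega$, and
parents precede their children; in particular, $a=\min T_a$. For
$x,y\in T$, put
\[
x\cdot y=
\begin{cases}
\text{the parent of }y & \text{if }x<y,\\
\min\{z\in T_y: z>x\} & \text{if }x\ge y.
\end{cases}
\]
The operation is total: in the first case $y$ is not the root, and in the
second the set is nonempty because $T_y$ is infinite.

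\begin{example}
If every node has one child, then $T$ is $\omega$, and $x\cdot y$ is $y-1$
for $x<y$ and $x+1$ otherwise. The subalgebras are the final segments
of~$\omega$.
\end{example}

\begin{lemma}\label{lem:tree}
\leavevmode
\begin{enumerate}
\item[(a)] $x\cdot y=x$ iff $x$ is the parent of $y$.
\item[(b)] The nonempty subsets of $T$ closed under $\,\cdot\,$ are exactly
the cones.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x<y$ this is the definition. For $x\ge y$ both sides fail, since
$x\cdot y>x$ and parents precede their children.

(b) Let $x,y\in T_a$. If $x<y$, then $y\ne a$, so the parent of $y$ lies
in~$T_a$. If $x\ge y$, then $x\cdot y\in T_y\subseteq T_a$. Thus cones are
closed.

Conversely, let $X$ be nonempty and closed, and let $a=\min X$. List $T_a$
as $a=a_0<a_1<\dots$\,. Since $a_{i+1}=a_i\cdot a$, we have
$T_a\subseteq X$. Suppose that $X\setminus T_a$ is nonempty, and let $y$ be
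its least element. Then $a<y$, so the parent of $y$ is $a\cdot y\in X$. This
parent is less than $y$, hence belongs to~$T_a$. But then $y\in T_a$, a
contradiction.
\end{proof}

\section{Logics of submodels}\label{sec:sub}

\paragraph{Axiomatization}
We start with soundness.

\begin{proposition}\label{prop:sound}
$\MTh^L(\clC,\sqsupseteq)$ includes $\Sfour$, and it includes $\Stop$
whenever $\Omega$ has a constant symbol.
\end{proposition}

\begin{proof}
By~(\ref{eq:truth}), it is enough to check validity in the frames
$(\Sub(\stA),\sqsupseteq)$. They are partial orders, so they validate
$\Sfour$. If there are constants, the submodel $\stA_0$ generated by them is
accessible from all points and sees only itself. Hence, at any point, each
of $\Box\Di\mpv$ and $\Di\Box\mpv$ is true iff $\mpv$ is true at~$\stA_0$.
\end{proof}

The models needed for completeness come from Lemma~\ref{lem:tree}.

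\begin{theorem}\label{thm:model}
Suppose that $\Omega$ has a functional symbol of arity~$\ge2$, and let
$\frF$ be a finite rooted preorder. Put $\frG=\frF$ if $\Omega$ has no
constant symbols, and $\frG=\frF'$ if it has some. Then there are a
countable model $\stA$, a p-morphism $h$ of $(\Sub(\stA),\sqsupseteq)$ onto
$\frG$, and first-order sentences $\chi_w$, one for each point $w$
of~$\frG$, such that for all $\stB\in\Sub(\stA)$,
\[
\stB\mo\chi_w\quad\text{iff}\quad h(\stB)=w.
\]
\end{theorem}

\begin{proof}
Let $\frF=(W,R)$ have root~$r$. Rename its points so that they are integers
$\ge|W|$. For each $w\in W$ we can then fix a list of length $w$ whose
entries, with repetitions allowed, are exactly the elements of~$R(w)$. Grow
a labeled tree $T$ as follows: the root has label $r$, and a node with label
$w$ has $w$ children, labeled according to the list of~$w$. Thus the label
$d(a)$ of a node $a$ is the number of its children, and
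\begin{equation}\label{eq:cone}
d[T_a]=R(d(a)).
\end{equation}
Here $\subseteq$ holds because $R$ is a preorder, and $\supseteq$ is
witnessed by the children of~$a$.

Choose $F\in\Omega$ of arity~$\ge2$ and interpret $F(x,y,\dots)$ as
$x\cdot y$. In formulas, $x\cdot y$ will stand for the term
$F(x,y,\dots,y)$. All other functional symbols of positive arity are
interpreted as first projections, and all predicate symbols as empty
relations. For $w\in W$, let $\chi_w$ be the sentence
\[
\exists x\,\bigl(\neg\exists z\,(z\cdot x=z)\;\wedge\;
\exists^{=w}y\,(x\cdot y=x)\bigr),
\]
where $\exists^{=w}$ is the first-order definable quantifier ``there are
exactly~$w$''.

If there are no constant symbols, let $\stA$ be this model on~$T$. By
Lemma~\ref{lem:tree}(b), its submodels are the cones. Put $h(T_a)=d(a)$.
The submodels of $T_a$ are the $T_b$ with $b\in T_a$, so~(\ref{eq:cone})
says that $h$ is a p-morphism; it is onto since $R(r)=W$. By
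Lemma~\ref{lem:tree}(a), $\chi_w$ asserts that some node without a parent
has exactly $w$ children. The only node of $T_a$ without a parent in $T_a$
is~$a$, and all its children are in~$T_a$. So $T_a\mo\chi_w$ iff $d(a)=w$.

If there are constant symbols, let $\stA$ be the model on $T\cup\{c\}$,
where a new element $c$ interprets all of them, and $x\cdot y=y$ whenever
$c\in\{x,y\}$. Every submodel contains $c$, and its intersection with $T$ is
closed under the operation. So the submodels are $\{c\}$ and the sets
$T_a\cup\{c\}$. Send the former to $\infty$ and the latter to $d(a)$;
by~(\ref{eq:cone}) this is a p-morphism onto~$\frF'$. The only new solution
of $x\cdot y=x$ is $x=y=c$, that is, $c$ counts as its own parent and is on
no other edge. Hence, for $w\in W$, the sentence $\chi_w$ fails in $\{c\}$
and has the same truth value in $T_a\cup\{c\}$ as in~$T_a$. It remains to
take $\forall x\forall y\,(x=y)$ for~$\chi_\infty$.
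\end{proof}

\begin{theorem}[Saveliev and Shapirovsky~\cite{SS}]\label{thm:main}
Suppose that $\Omega$ has a functional symbol of arity~$\ge2$. For every
model-theoretic language $L$,
\[
\MTh^L(\clC,\sqsupseteq)=
\begin{cases}
\Sfour & \text{if $\Omega$ has no constant symbols},\\
\Stop & \text{if $\Omega$ has a constant symbol}.
\end{cases}
\]
\end{theorem}

\begin{proof}
One inclusion is Proposition~\ref{prop:sound}. Let $\mvf$ lie outside the
logic on the right. By Proposition~\ref{prop:fmp}, $\mvf$ is false at some
point $v$ of a Kripke model on a frame $\frG$ as in
Theorem~\ref{thm:model}. Take $\stA$, $h$, and $\chi_w$ from that theorem,
and put
\[
\vl{\mpv}=\bigvee\{\chi_w:\mpv\text{ is true at }w\},
\]
the empty disjunction being~$\bot$. For $\stB\in\Sub(\stA)$ we have
$\stB\mo\vl{\mpv}$ iff $\mpv$ is true at $h(\stB)$. Since $h$ is a
p-morphism, (\ref{eq:truth}) gives $\stB\mo\vl{\mvf}$ iff $\mvf$ is true
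at~$h(\stB)$. Choosing $\stB$ with $h(\stB)=v$, we get
$\stB\nvDash\vl{\mvf}$. Therefore $\mvf\notin\MTh^L(\clC,\sqsupseteq)$.
\end{proof}

\paragraph{Submodels up to equivalence}
The proof in~\cite{SS} passes through a finer statement: for a regular tree
of clusters $\frF$, the frame $\frG$ is isomorphic to the frame of submodels
of some model taken modulo $L$-equivalence. We did not need this, but our
models have the same property for every finite rooted preorder. Let $\equiv$
denote $L$-equivalence, and let one $\equiv$-class be
$\sqsupseteq_\equiv$-related to another if some member of the first has a
submodel in the second.

\begin{corollary}
For the model $\stA$ constructed in Theorem~\ref{thm:model}, two submodels
are isomorphic iff they are $L$-equivalent iff $h$ takes the same value on
them. Consequently, $(\Sub(\stA)/{\equiv},\sqsupseteq_\equiv)$ is isomorphic
to~$\frG$.
\end{corollary}

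\begin{proof}
Isomorphic submodels are $L$-equivalent. Submodels that are $L$-equivalent
satisfy the same sentences $\chi_w$, so $h$ agrees on them. Only $\{c\}$ is
sent to~$\infty$. If $d(a)=d(b)$, then $T_a$ and $T_b$ are grown by the same
rule from the same label, so some bijection between them preserves the
parent relation and the order~$<$. The operation on a cone is defined from
these two relations on that cone. Hence the bijection (extended by
$c\mapsto c$ if there are constants) is an isomorphism of submodels.

Thus $h$ induces a bijection of $\Sub(\stA)/{\equiv}$ onto~$\frG$. This
bijection preserves and reflects accessibility because $h$ is a p-morphism.
\end{proof}

\begin{remark}
The refuting models are countable and the refuting valuations are
first-order. So Theorem~\ref{thm:main} holds also for the class of at most
countable models, and also when valuations are restricted to first-order
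sentences.
\end{remark}

\begin{remark}
Our operation, like the one in~\cite{SS}, is not associative: $x\cdot x$ is
the first child of $x$, so $x\cdot(x\cdot x)=x<(x\cdot x)\cdot x$. The
argument therefore does not answer the questions raised there about
semigroups, monoids, and groups.
\end{remark}

\end{document}
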